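\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\dist}{\mathit{dist}}
\newcommand{\ord}{\mathit{ord}}
\newcommand{\E}{\mathbf{E}}

\title{Constant-factor approximation for reliable facility location\\ with arbitrary failure probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
Let $F$ be a set of candidate facilities in a metric space, each of which fails independently with its own probability.
The reliable facility location problem asks which facilities to open so that the opening cost plus the expected distance from the clients to their nearest surviving facilities is minimized.
Constant-factor approximations were known when all the failure probabilities are equal.
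We give a deterministic polynomial-time $11$-approximation for arbitrary probabilities.
It also respects a bound on the number of facilities and a budget, without violating either, and hence covers the reliable $k$-median problem.
The algorithm writes the expectation as a sum of threshold probabilities and replaces the metric by a tree, on which this sum can be minimized by dynamic programming.
Our main technical result is that the replacement costs only a constant factor, in contrast to the logarithmic distortion of tree embeddings.
The same result gives an $11$-approximation for the metric OWA $k$-median problem with arbitrary nonnegative weights.
Finally, we obtain a $23$-approximation for minimizing the expected maximum distance, and a $46$-approximation for the expectation of any ordered-median objective with non-increasing weights.
\end{abstract}

\section{Introduction}
Warehouses, servers and emergency stations are sometimes out of service, and their clients must then travel to the next facility that is still running.
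A plan which is optimal when nothing fails can be very poor in this situation.
For this reason, location models with unreliable facilities have been studied in operations research for almost forty years \cite{BKM,COS,Dre,SZZ,SD}.
In the standard model, every facility fails independently with a known probability and every client goes to its nearest surviving facility.
In the language of computational geometry, we are to select a set of stochastic points under existential uncertainty so that the expected nearest-neighbor distances are small.

The approximability of this problem is understood when all the facilities are equally reliable.
Shen, Zhan and Zhang \cite{SZZ} give a $4$-approximation for the version with opening costs, and Byrka, Skowron and Sornat \cite{BSS} give a $93$-approximation for the version which opens $k$ facilities.
With equal probabilities, the chance that a client uses its $s$-th nearest open facility depends only on $s$, so the cost is a fixed linear combination of sorted distances.
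This is false when the probabilities depend on the site, which is the case of interest when some sites are more exposed than others \cite{COS}.
The general case is treated only heuristically in \cite{SZZ}, and to our knowledge no constant-factor approximation has been found for either version.
One difficulty is that the chance of losing all nearby facilities is a product, so a modest error in each factor may change it enormously.

Our use of threshold probabilities follows the work of Xue and Li \cite{XL} on the stochastic closest pair.
They approximate an expected distance by the probabilities that it exceeds a few geometrically spaced thresholds.
These probabilities are \#P-hard to compute in general, but they show that a recursion over the subtrees computes them in a tree space.
In this paper, we also work on a tree, but choose a stochastic set instead of evaluating a given one.
Since our input is an arbitrary metric, the tree has to be manufactured.
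Probabilistic tree embeddings \cite{FRT} would lose a factor of $\Theta(\log n)$.
We show that a sum of threshold probabilities over all clients can be moved to a tree at a constant loss.
The proofs of the lemmas are collected in Appendices~\ref{prfs} and~\ref{dp}.
\smallskip

\noindent
\textbf{Our result.}
Let $F$ be a set of facilities and $J$ a set of clients in a metric space, where distinct points may be at distance $0$, and let $n=|F|+|J|$.
A facility $i$ has an opening cost $f_i\geq 0$, a size $b_i\geq 0$ and an independent existence probability $\pi_i\in[0,1]$.
A client $j$ has a weight $w_j>0$ and a penalty $P_j\geq 0$.
All the numbers are rational and given in binary.
We write $f(S)=\sum_{i\in S}f_i$, and similarly $b(S)$.
Given $k$ and a budget $L\geq 0$, a set $S\subseteq F$ is \textit{feasible} if $|S|\leq k$ and $b(S)\leq L$.
A \textit{realization} $R$ of $S$ keeps each $i\in S$ with probability $\pi_i$, and in it client $j$ pays
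\begin{equation*}
\delta_j(R)=\min\{P_j,\dist(j,R)\}, \qquad \text{where } \dist(j,\emptyset)=\infty.
\end{equation*}

The \textit{reliable median problem} is to find a feasible $S$ minimizing $f(S)+\sum_j w_j\,\E[\delta_j(R)]$.
Dropping the two constraints gives the reliable uncapacitated facility location problem, and setting $f=b=0$ gives the reliable $k$-median problem.
We give a deterministic polynomial-time $11$-approximation, with no assumption on the probabilities.
The problem contains metric $k$-median, which is APX-hard \cite{JMS}, so only the value of the constant can be improved.
The algorithm also applies when every client pays $\sum_s\alpha_s d_s$, where $d_s$ is the distance to its $s$-th nearest open facility and $\alpha_1,\dots,\alpha_k$ are any nonnegative weights.
The guarantee of \cite{BSS} for this \textit{OWA $k$-median problem} requires non-increasing weights.

We then consider objectives which emphasize the clients that are worst off in each realization.
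We give a $23$-approximation for the \textit{reliable center problem}, whose objective is $f(S)+\E[\max_j\delta_j(R)]$.
More generally, we give a $46$-approximation when the maximum is replaced by any non-increasingly weighted sum of the payments sorted from largest to smallest.
\smallskip

\noindent
\textbf{Related work.}
Median and center problems with unreliable facilities go back to Drezner \cite{Dre}.
Snyder and Daskin \cite{SD}, Berman et al.\ \cite{BKM} and Cui et al.\ \cite{COS} develop the expected-cost models, together with exact and heuristic methods.
The closest approximation results are those of \cite{BSS,SZZ} mentioned above; for equal probabilities and no constraints, the ratio of \cite{SZZ} is better than ours.
The algorithm of \cite{BSS} builds on the fault-tolerant $k$-median algorithm of Hajiaghayi et al.\ \cite{HHLLS}.
Kumar and Raichel \cite{KR} treat the OWA objective with a single nonzero weight.
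Ordered medians without failures are approximated in \cite{AS,BSSp,CS}.
For stochastic points, Kamousi et al.\ \cite{KCS} answer expected nearest-neighbor distance queries for a given set, and Huang and Li \cite{HL} study $k$-center with uncertain clients and reliable centers.

Several of our tools are borrowed.
Moving clients to well-separated representatives of low price is the filtering technique of \cite{CN,CGTS}, and Chakrabarty et al.\ \cite{CGK} stack such representatives at several radii to form a tree.
The random choice of representatives is a weighted form of the pivot procedure of Ailon et al.\ \cite{ACN}.
We also use randomly shifted geometric thresholds as in \cite{KLS}, multiplicative weights \cite{AHK}, and the enumeration of monotone threshold vectors from \cite{AS,BSSp,CS}.
Our contribution is the reduction in Theorem~\ref{reduction}, which preserves every client's weight at every threshold and does not depend on how the facilities fail.

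\section{The reliable median problem} \label{median}
Let $B(j,\rho)=\{i\in F:\dist(i,j)\leq\rho\}$.
For $\rho<P_j$, we have $\delta_j(R)>\rho$ exactly when all the open facilities in $B(j,\rho)$ fail.
Hence the expected total payment equals
\begin{equation} \label{eqg}
g(S)=\sum_{j\in J}w_j\int_0^{P_j}\varphi\big(S\cap B(j,\rho)\big)\,d\rho,
\end{equation}
with $\varphi(A)=\prod_{i\in A}(1-\pi_i)$.
Until Section~\ref{opt}, we let $\varphi$ be any nonnegative set function which is \textit{non-increasing}, meaning that $\varphi(A)\geq\varphi(A')$ whenever $A\subseteq A'$.
We first replace the integral by a sum, then replace the balls by the nodes of a tree, and finally optimize over the tree.
Throughout, $\varepsilon=1/1000$.

\subsection{Choosing the thresholds}
Let $D$ be the set of the positive numbers among the penalties and the client-facility distances.
We may assume that some penalty is positive, since otherwise $S=\emptyset$ is optimal.
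\begin{definition}
For $u,\delta>0$, let $\lceil\delta\rceil_u$ be the smallest number of the form $u4^z$, $z\in\mathbb{Z}$, that is at least $\delta$.
The \textbf{thresholds} of $u$ are the numbers $0=\rho_0<\rho_1<\dots<\rho_m$ in $\{0\}\cup\{\lceil\delta\rceil_u:\delta\in D\}$.
An index $t\in\{0,\dots,m-1\}$ is called a \textbf{level}, and we set $\Delta_t=\rho_{t+1}-\rho_t$ and $J_t=\{j\in J:P_j>\rho_t\}$.
A \textbf{staircase} is a function $h(\rho)=\sum_{\delta\in D}\mu_\delta\,\mathbf{1}[\rho<\delta]$ on $[0,\infty)$ with all $\mu_\delta\geq 0$.
\end{definition}
Note that $m\leq|D|$, that $\rho_{t+1}\geq 4\rho_t$, and that no penalty exceeds $\rho_m$.
The next lemma plays the role of the threshold sums in \cite{XL}.
\begin{lemma} \label{thresholds}
For every staircase $h$, there is $u\in D$ whose thresholds satisfy
\begin{equation*}
\sum_t\Delta_t\,h(\rho_t)\leq\frac{3}{\ln 4}\int_0^\infty h(\rho)\,d\rho.
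\end{equation*}
\end{lemma}
Our algorithms will try every $u\in D$.

\subsection{Building the tree}
Fix $u$.
Balls of the same radius may overlap in an arbitrary pattern, which is what prevents a recursion.
We therefore keep only some well-separated balls at each level, and let every client borrow one of them.
\begin{definition}
A \textbf{pivot map} at level $t$ is a map $r:J_t\rightarrow J_t$ such that $\dist(j,r(j))\leq 3\rho_t$ for all $j$, and any two clients in the image of $r$ are more than $3\rho_t$ apart.
The clients in the image are the \textbf{pivots}.
The \textbf{load} of $p\in J_t$ is the total weight of $r^{-1}(p)$.
A \textbf{hierarchy} consists of one pivot map $r_t$ for each level $t$, and $W_t(p)$ denotes the load of $p$ under $r_t$.
\end{definition}
A hierarchy defines a tree as follows.
Start with the partition of $F$ into singletons, and process the levels in increasing order.
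At level $t$, for each pivot $p$, merge all the parts of the current partition that meet $B(p,\rho_t)$.
Call the resulting set the \textit{cluster} $C_t(p)$; it is empty if the ball is empty.
\begin{lemma} \label{clusters}
The clusters of one level are pairwise disjoint, and the family of all clusters is laminar, i.e., any two of them are disjoint or nested.
Moreover, for every pivot $p$ at level $t$ and every $j\in J_t$,
\begin{equation*}
B(p,\rho_t)\subseteq C_t(p) \qquad\text{and}\qquad C_t(r_t(j))\subseteq B(j,5\rho_t).
\end{equation*}
\end{lemma}
We associate with the hierarchy the \textit{tree cost}
\begin{equation*}
H(S)=\sum_t\Delta_t\sum_{p}W_t(p)\,\varphi\big(S\cap C_t(p)\big),
\end{equation*}
where $p$ ranges over the pivots at level $t$.
By the second inclusion in Lemma~\ref{clusters}, $H$ will never underestimate $g$ by much.
The danger is overestimation: a pivot with a large load may happen to be badly served by the optimal solution.
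We avoid this by making the load of each client equal, on average, to its own weight.

\subsubsection{A randomized construction}
Consider the following \textit{pivot procedure} at level $t$.
While some client of $J_t$ is unassigned, select an unassigned client $p$, and assign to $p$ all the unassigned clients within distance $3\rho_t$ of it, including $p$ itself.
Whatever the selection rule is, the outcome is a pivot map.
\begin{lemma} \label{random}
If each $p$ is selected among the unassigned clients with probability proportional to $w_p$, then the expected load of every $p\in J_t$ is exactly $w_p$.
\end{lemma}
This identity holds in every metric, and it is the reason why no logarithm is lost.
It does not conflict with the lower bounds for tree embeddings.
Indeed, the clusters borrowed by one client at different levels need not be nested, and we only preserve a sum over the clients.

\subsubsection{Removing the randomness}
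A short list of pivot maps can imitate the random one.
Set $N=\lceil 2n\varepsilon^{-3}\ln n\rceil$.
\begin{lemma} \label{determ}
For each level $t$, one can compute in polynomial time a list of $N$ pivot maps over which the average load of every $p\in J_t$ is at most $(1+\varepsilon)^3w_p$.
\end{lemma}
For each $u\in D$, we form $N$ hierarchies, the $z$-th of which uses the $z$-th pivot map at every level.
Let $\mathcal{H}$ be the collection of these $N|D|$ hierarchies.
It depends only on the metric, the weights and the penalties.
\begin{theorem} \label{reduction}
For every non-increasing $\varphi\geq 0$ and every $S\subseteq F$, the following hold. \\
\textnormal{(1)} Every hierarchy satisfies $g(S)\leq 5H(S)$. \\
\textnormal{(2)} Some hierarchy in $\mathcal{H}$ satisfies $H(S)\leq(1+\varepsilon)^3\frac{3}{\ln 4}\,g(S)$.
\end{theorem}
\textit{Proof.}
Fix a client $j$.
The intervals $[5\rho_t,5\rho_{t+1})$ with $\rho_t<P_j$ cover $[0,P_j)$.
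If $\rho$ lies in the $t$-th interval, then $B(j,\rho)\supseteq C_t(r_t(j))$ by Lemma~\ref{clusters}.
Thus
\begin{equation*}
\int_0^{P_j}\varphi\big(S\cap B(j,\rho)\big)\,d\rho\leq 5\sum_{t:\,j\in J_t}\Delta_t\,\varphi\big(S\cap C_t(r_t(j))\big).
\end{equation*}
Multiplying by $w_j$ and summing over $j$ gives (1).

For (2), let $h(\rho)=\sum_j w_j\,\mathbf{1}[\rho<P_j]\,\varphi(S\cap B(j,\rho))$.
This function is non-increasing and right-continuous, jumps only at the numbers in $D$, and eventually vanishes.
So it is a staircase, and its integral is $g(S)$.
Take the $u$ given by Lemma~\ref{thresholds}.
Since $C_t(p)\supseteq B(p,\rho_t)$, each hierarchy of $u$ satisfies
\begin{equation*}
H(S)\leq\sum_t\Delta_t\sum_{p\in J_t}W_t(p)\,\varphi\big(S\cap B(p,\rho_t)\big).
\end{equation*}
Only the loads on the right-hand side depend on the hierarchy.
By Lemma~\ref{determ}, the average of $H(S)$ over the $N$ hierarchies of $u$ is therefore at most $(1+\varepsilon)^3\sum_t\Delta_th(\rho_t)$, which is at most $(1+\varepsilon)^3\frac{3}{\ln 4}\,g(S)$.
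\hfill $\Box$

\subsection{Optimizing on the tree} \label{opt}
We now restrict $\varphi$ to the form
\begin{equation} \label{eqphi}
\varphi(A)=\omega(|A|)+\beta\prod_{i\in A}(1-\pi_i),
\end{equation}
where $\beta\geq 0$ and $\omega$ is a nonnegative non-increasing function given by its table of values.
On a tree, a subtree then influences its ancestors only through the number of its open facilities and the probability that they all fail.
The logarithm of this probability is needed only up to a small additive error, so a table of polynomial size suffices.
\begin{lemma} \label{tree}
Let $\varphi$ be as in \eqref{eqphi}, and let $\mathcal{C}$ be a laminar family of subsets of $F$ with coefficients $\lambda_C\geq 0$.
One can compute in polynomial time a feasible $S$ which minimizes $f(S)+\sum_{C\in\mathcal{C}}\lambda_C\,\varphi(S\cap C)$ within a factor of $1+\varepsilon$.
\textnormal{(The proof is in Appendix~\ref{dp}.)}
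\end{lemma}
\begin{theorem} \label{main}
Let $g$ be defined by \eqref{eqg} and \eqref{eqphi}.
One can compute in deterministic polynomial time a feasible set $S$ such that, for every feasible set $O$,
\begin{equation*}
f(S)+g(S)\leq 1.01\,f(O)+11\,g(O).
\end{equation*}
In particular, the reliable median problem has an $11$-approximation for arbitrary existence probabilities.
\end{theorem}
\textit{Proof.}
For each hierarchy in $\mathcal{H}$, apply Lemma~\ref{tree} to the objective $f+5H$, which has the required form by Lemma~\ref{clusters}.
Return the set $S$ that attains the smallest of these objective values.
By Theorem~\ref{reduction}(1), $f(S)+g(S)$ is at most that value.
Considering the hierarchy that Theorem~\ref{reduction}(2) provides for $O$, we get
\begin{equation*}
f(S)+g(S)\leq(1+\varepsilon)f(O)+(1+\varepsilon)^4\frac{15}{\ln 4}\,g(O).
\end{equation*}
It remains to note that $15/\ln 4<10.83$.
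The reliable median problem is the case $\omega=0$, $\beta=1$.
\hfill $\Box$
\smallskip

\noindent
Taking $\omega(0)>0$ and $\omega(c)=0$ for $c\geq 1$ adds a multiple of the failure-free cost to the expected cost, as in the model of \cite{SD}.
Another choice gives the following.
\begin{corollary}
The metric OWA $k$-median problem has a deterministic polynomial-time $11$-approximation for arbitrary weights $\alpha_1,\dots,\alpha_k\geq 0$.
\end{corollary}
\textit{Proof.}
Set $f=b=0$, $\beta=0$ and $\omega(c)=\sum_{s>c}\alpha_s$, and let every penalty be the largest distance.
The $s$-th nearest open facility of $j$ is farther than $\rho$ iff $s>|S\cap B(j,\rho)|$.
So $g(S)$ is the OWA cost whenever $|S|=k$.
If Theorem~\ref{main} returns fewer than $k$ facilities, we add arbitrary ones, which does not increase $g$.
\hfill $\Box$

\section{The reliable center and ordered median problems}
In this section, all the clients have weight $1$ and $\varphi(A)=\prod_{i\in A}(1-\pi_i)$.
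Let $\nu=|J|$, and let $\theta_1\geq\dots\geq\theta_\nu\geq\theta_{\nu+1}=0$ be given.
In a realization $R$, we multiply the $s$-th largest payment by $\theta_s$ and add up the products.
We denote the expectation of this sum by $\ord(S)$, and wish to minimize $f(S)+\ord(S)$ over the feasible sets.
The reliable center problem is the case $\theta=(1,0,\dots,0)$.

Let $M_\rho$ be the number of clients with $\delta_j(R)>\rho$.
The $s$-th largest payment exceeds $\rho$ iff $M_\rho\geq s$, so
\begin{equation*}
\ord(S)=\int_0^\infty\E[\Theta(M_\rho)]\,d\rho,
\qquad\text{where}\quad
\Theta(x)=\sum_{\ell=1}^{\nu}(\theta_\ell-\theta_{\ell+1})\min\{\ell,x\}.
\end{equation*}
Rounding each $\ell$ inside the minimum up to a power of two increases $\Theta$ by a factor between $1$ and $2$.
We may therefore assume, at the price of this factor, that
\begin{equation} \label{eqtheta}
\Theta(x)=\sum_{\ell\in\Lambda}\alpha_\ell\min\{\ell,x\},
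\qquad \alpha_\ell\geq 0,\quad \Lambda\subseteq\{1,\dots,2\nu\},\quad 1\leq|\Lambda|\leq\log_2\nu+2.
\end{equation}
If the objective is the sum of the $\ell$ largest payments, then $\Theta$ already has this form and nothing is lost.

\subsection{Bounding the expected cost on the tree}
Unlike in Section~\ref{median}, the objective now depends on the joint behavior of the clients, whose balls overlap.
The tree helps here for a second reason: the clusters of one level are disjoint, so they fail independently.
\begin{definition}
Fix a hierarchy and a set $S$.
A cluster is \textbf{dead} in a realization $R$ of $S$ if it contains no point of $R$.
Let $X_t$ be the total load of the pivots at level $t$ whose clusters are dead, and let $Z(S)=\sum_t\Delta_t\,\E[\Theta(X_t)]$.
\end{definition}
Because $\Theta$ is concave, preserving the loads on average is still enough.
\begin{lemma} \label{ordreduction}
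For every $S\subseteq F$, every hierarchy satisfies $\ord(S)\leq 5Z(S)$, and some hierarchy in $\mathcal{H}$ satisfies $Z(S)\leq(1+\varepsilon)^3\frac{3}{\ln 4}\,\ord(S)$.
\end{lemma}
We next use the independence to estimate $Z$ by an explicit formula.
Define
\begin{equation*}
\sigma_{t,\ell}(S)=\sum_p\min\{\ell,W_t(p)\}\,\varphi\big(S\cap C_t(p)\big),
\qquad
Z'(S)=\sum_{\ell\in\Lambda}\alpha_\ell\sum_t\Delta_t\min\{\ell,\sigma_{t,\ell}(S)\}.
\end{equation*}
\begin{lemma} \label{indep}
For every hierarchy and every $S\subseteq F$, we have $Z(S)\leq Z'(S)\leq\frac{e}{e-1}Z(S)$.
\end{lemma}

\subsection{Linearizing the objective}
Lemma~\ref{tree} does not apply to $Z'$ because of the outer minimum.
We remove it by guessing, for each $\ell$, the level from which on $\sigma_{t,\ell}$ is the smaller of the two terms.
For a vector $s\in\{0,\dots,m\}^\Lambda$, define
\begin{equation*}
K_s(S)=\sum_{\ell\in\Lambda}\alpha_\ell\Big(\ell\rho_{s_\ell}+\sum_{t\geq s_\ell}\Delta_t\,\sigma_{t,\ell}(S)\Big).
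\end{equation*}
Since $\rho_{s_\ell}=\sum_{t<s_\ell}\Delta_t$, we always have $K_s(S)\geq Z'(S)$.
Furthermore, $K_s$ is a nonnegative constant plus a nonnegative combination of the terms $\varphi(S\cap C_t(p))$.
\begin{lemma} \label{guess}
For every hierarchy, one can list in polynomial time a set of vectors such that each $S\subseteq F$ satisfies $K_s(S)\leq\frac43(1+\varepsilon)Z'(S)$ for some listed $s$.
\end{lemma}
\begin{theorem}
For arbitrary existence probabilities, the problem of minimizing $f(S)+\ord(S)$ over the feasible sets has a deterministic polynomial-time $46$-approximation.
The ratio is $23$ when $\ord(S)$ is the expected sum of the $\ell$ largest payments, and in particular for the reliable center problem.
\end{theorem}
\textit{Proof.}
Assume first that $\Theta$ has the form \eqref{eqtheta}.
For each hierarchy in $\mathcal{H}$ and each vector listed by Lemma~\ref{guess}, minimize $f+5K_s$ within a factor of $1+\varepsilon$ using Lemma~\ref{tree}.
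Return the set $S$ that attains the smallest of these objective values.
As $\ord\leq 5Z\leq 5Z'\leq 5K_s$, this value is at least $f(S)+\ord(S)$.

Now let $O$ be an optimal solution.
Choose the hierarchy given for $O$ by Lemma~\ref{ordreduction}, and then the vector given by Lemma~\ref{guess}.
Together with Lemma~\ref{indep}, these show that
\begin{equation*}
f(S)+\ord(S)\leq(1+\varepsilon)f(O)+(1+\varepsilon)^5\cdot\frac{15}{\ln 4}\cdot\frac{e}{e-1}\cdot\frac43\cdot\ord(O).
\end{equation*}
The coefficient of $\ord(O)$ is less than $23$.
For a general $\Theta$, the rounding that leads to \eqref{eqtheta} doubles the ratio.
\hfill $\Box$

\newpage\appendix{\noindent\bf\huge Appendix}

\section{Missing proofs} \label{prfs}
\subsection{Proof of Lemma~\ref{thresholds}}
Write $h(\rho)=\sum_{\delta\in D}\mu_\delta\mathbf{1}[\rho<\delta]$, so that the integral of $h$ is $\sum_\delta\mu_\delta\delta$.
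For $\delta\in D$, the sum of $\Delta_t$ over the levels with $\rho_t<\delta$ telescopes to the smallest threshold that is at least $\delta$, which is $\lceil\delta\rceil_u$.
Hence
\begin{equation*}
\sum_t\Delta_th(\rho_t)=\sum_{\delta\in D}\mu_\delta\lceil\delta\rceil_u.
\end{equation*}
If $u=4^\xi$ with $\xi$ uniform in $[0,1)$, then $\log_4(\lceil\delta\rceil_u/\delta)$ is also uniform in $[0,1)$.
Thus $\E[\lceil\delta\rceil_u]=3\delta/\ln 4$, and some real $u>0$ satisfies the claimed inequality.
Decrease this $u$ continuously until $\lceil\delta\rceil_u=\delta$ for some $\delta\in D$, stopping at once if this already holds.
No value $\lceil\delta'\rceil_u$ with $\delta'\in D$ increases during the motion.
At the end $\delta/u$ is an integer power of $4$, so $u$ and $\delta$ have the same thresholds.

\subsection{Proof of Lemma~\ref{clusters}}
We show by induction that, before level $t$ is processed, each part of the partition has diameter at most $\rho_t$.
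This holds for the singletons at $t=0$.
Suppose it holds for $t$.
A part meeting both $B(p,\rho_t)$ and $B(p',\rho_t)$ would give $\dist(p,p')\leq 3\rho_t$, which is impossible for distinct pivots.
So the merges of level $t$ do not interfere with each other, and its clusters are disjoint.
By construction,
\begin{equation*}
B(p,\rho_t)\subseteq C_t(p)\subseteq B(p,2\rho_t).
\end{equation*}
Each new part therefore has diameter at most $4\rho_t\leq\rho_{t+1}$, which completes the induction.

Every nonempty cluster is a part of one of the successively coarser partitions, so the family is laminar.
Finally, $\dist(j,r_t(j))\leq 3\rho_t$ implies $C_t(r_t(j))\subseteq B(j,5\rho_t)$.

\subsection{Proof of Lemma~\ref{random}}
Let $r$ be the resulting map.
We claim that, for all $p,j\in J_t$,
\begin{equation*}
w_j\Pr[r(j)=p]=w_p\Pr[r(p)=j].
\end{equation*}
This is trivial if $p=j$, and both sides are $0$ if $\dist(p,j)>3\rho_t$.
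Otherwise, condition on the set $U$ of the unassigned clients at the start of a round, and let $w(U)$ be its weight.
If $U$ misses $p$ or $j$, then neither of the two assignments can be made in this round.
If $U$ contains both, then $j$ is assigned to $p$ in this round with probability $w_p/w(U)$, and $p$ is assigned to $j$ with probability $w_j/w(U)$.
In both cases the round contributes equally to the two sides, which proves the claim.
Summing over $j$, the expected load of $p$ is $w_p\sum_j\Pr[r(p)=j]=w_p$.

\subsection{Proof of Lemma~\ref{determ}}
Assume $J_t\neq\emptyset$, and let $\eta=\varepsilon^2/(2n)$.
We keep a number $x_j$ for each $j\in J_t$, initially $1$, and write $X=\sum_jx_j$.
In each of $N$ iterations, we give $j$ the price
\begin{equation*}
c_j=\frac{x_j+\varepsilon X/n}{w_j},
\end{equation*}
and run the pivot procedure, always selecting an unassigned client of the lowest price.
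Let $r$ be the resulting map, and let $y_p$ be the load of $p$ divided by $w_p$.
We then replace each $x_p$ by $x_p(1+\eta y_p)$.

The selection rule guarantees $c_{r(j)}\leq c_j$ for all $j$.
Therefore, before the update,
\begin{equation*}
\sum_py_p\Big(x_p+\frac{\varepsilon X}{n}\Big)=\sum_jw_jc_{r(j)}\leq\sum_jw_jc_j\leq(1+\varepsilon)X.
\end{equation*}
This has two consequences.
First, the update multiplies $X$ by at most $1+\eta(1+\varepsilon)$.
Second, $y_p\leq 2n/\varepsilon$, so $\eta y_p\leq\varepsilon$ and $\ln(1+\eta y_p)\geq\eta y_p/(1+\varepsilon)$.

Let $\bar y_p$ be the average of $y_p$ over the iterations.
Comparing the final values of $x_p$ and $X$ gives
\begin{equation*}
\frac{\eta N\bar y_p}{1+\varepsilon}\leq\ln x_p\leq\ln X\leq\ln n+\eta N(1+\varepsilon).
\end{equation*}
Since $\ln n\leq\varepsilon\eta N$, we obtain $\bar y_p\leq(1+\varepsilon)(1+2\varepsilon)\leq(1+\varepsilon)^3$.
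Each $y_p$ is a ratio of sums of input weights, and each $x_p$ is a product of at most $N$ factors $1+\eta y_p$.
So all the numbers have polynomial length.

\subsection{Proof of Lemma~\ref{ordreduction}}
Fix a hierarchy and a realization.
If $\rho\in[5\rho_t,5\rho_{t+1})$ and $\delta_j(R)>\rho$, then $j\in J_t$, and $C_t(r_t(j))$ is dead by Lemma~\ref{clusters}.
Thus $M_\rho\leq X_t$ on this interval.
Also, $M_\rho=0$ for $\rho\geq 5\rho_m$.
As $\Theta$ is non-decreasing and $\Theta(0)=0$, integrating and taking expectations gives $\ord(S)\leq 5Z(S)$.

For the second claim, note that every payment lies in $D\cup\{0\}$, so $h(\rho)=\E[\Theta(M_\rho)]$ is a staircase.
Take the $u$ given by Lemma~\ref{thresholds}, and fix a realization again.
If $C_t(p)$ is dead, then $R$ misses $B(p,\rho_t)$.
Since $P_p>\rho_t$, this means $\delta_p(R)>\rho_t$.
Hence $X_t$ is at most the total load of the $M_{\rho_t}$ clients that pay more than $\rho_t$.
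By Lemma~\ref{determ}, the average of $X_t$ over the $N$ hierarchies of $u$ is at most $(1+\varepsilon)^3M_{\rho_t}$.
The function $\Theta$ is concave and non-decreasing with $\Theta(0)=0$, so the average of $\Theta(X_t)$ is at most
\begin{equation*}
\Theta\big((1+\varepsilon)^3M_{\rho_t}\big)\leq(1+\varepsilon)^3\,\Theta(M_{\rho_t}).
\end{equation*}
Taking expectations over the realization, the average of $Z(S)$ is at most $(1+\varepsilon)^3\sum_t\Delta_th(\rho_t)$.
The claim now follows from the choice of $u$.

\subsection{Proof of Lemma~\ref{indep}}
Fix $t$ and $\ell$, and write $\sigma=\sigma_{t,\ell}(S)$.
For each pivot $p$ at level $t$, let $Y_p=\min\{1,W_t(p)/\ell\}$ if $C_t(p)$ is dead, and $Y_p=0$ otherwise.
These variables lie in $[0,1]$, and they are independent because the clusters are disjoint.
We have $\sum_p\E[Y_p]=\sigma/\ell$ and $\min\{1,X_t/\ell\}=\min\{1,\sum_pY_p\}$.
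It follows at once that $\E[\min\{\ell,X_t\}]\leq\min\{\ell,\sigma\}$.
In the other direction, $\min\{1,\sum_pY_p\}\geq 1-\prod_p(1-Y_p)$, and so
\begin{equation*}
\E[\min\{1,X_t/\ell\}]\geq 1-\prod_p(1-\E[Y_p])\geq 1-e^{-\sigma/\ell}\geq\Big(1-\frac1e\Big)\min\{1,\sigma/\ell\}.
\end{equation*}
Summing both bounds over $t$ and $\ell$ with the appropriate coefficients proves the lemma.

\subsection{Proof of Lemma~\ref{guess}}
Let $z=\lceil\log_4(2\nu/\varepsilon)\rceil$.
We list the vectors $s$ that are non-increasing in $\ell$ and whose entries differ from each other by at most $z$.
There are at most $(m+1)2^{|\Lambda|+z}$ of them, which is polynomial.

Fix $S$, and let $s_\ell$ be the least index in $\{0,\dots,m\}$ such that $\sigma_{t,\ell}(S)\leq\ell$ for all levels $t\geq s_\ell$.
The ratio $\sigma_{t,\ell}(S)/\ell$ is non-increasing in $\ell$, and hence so is $s_\ell$.
If $s_\ell>0$, then at the level $t=s_\ell-1$ we have
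\begin{equation*}
\Delta_t\min\{\ell,\sigma_{t,\ell}(S)\}=\Delta_t\,\ell\geq\tfrac34\,\ell\rho_{s_\ell}.
\end{equation*}
The levels $t\geq s_\ell$ contribute equally to $K_s(S)$ and $Z'(S)$.
Therefore $K_s(S)\leq\frac43Z'(S)$.

Let $\ell_0=\min\Lambda$ and $s^*=s_{\ell_0}$.
If $s^*\leq z$, then $s$ is listed and we are done.
Otherwise, replace each $s_\ell$ by $\max\{s_\ell,s^*-z\}$, which gives a listed vector.
Since $\ell\rho_{s^*-z}\leq 2\nu\,4^{-z}\rho_{s^*}\leq\varepsilon\rho_{s^*}$, this increases $K_s(S)$ by at most $\varepsilon\rho_{s^*}\sum_\ell\alpha_\ell$.
On the other hand, $\sigma_{s^*-1,\ell}(S)\geq\sigma_{s^*-1,\ell_0}(S)>1$ for every $\ell\in\Lambda$, so
\begin{equation*}
Z'(S)\geq\Delta_{s^*-1}\sum_\ell\alpha_\ell\geq\tfrac34\,\rho_{s^*}\sum_\ell\alpha_\ell.
\end{equation*}
The increase is thus at most $\frac43\varepsilon Z'(S)$, as required.

\section{A remark about the independence assumption}
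Theorem~\ref{reduction} remains valid for correlated failures, since the probability that all the facilities of $A$ fail is always non-increasing in $A$.
Nevertheless, Theorem~\ref{main} cannot be extended to arbitrary correlations.
Place all the facilities and a single client at one point, with penalty $1$ and no opening costs.
Given subsets $A_1,\dots,A_q$ of $F$, let the set of the surviving facilities be one of them chosen uniformly at random.
Then $k$ facilities have expected cost $0$ iff they meet every $A_s$.
Deciding whether such facilities exist is the hitting set problem, so no finite ratio can be achieved in polynomial time unless P${}={}$NP.

\section{Details for the dynamic program} \label{dp}
We prove Lemma~\ref{tree}.
An empty member of $\mathcal{C}$ contributes a nonnegative constant and can be ignored.
Build a rooted binary tree with leaf set $F$ in which every other member of $\mathcal{C}$ is the set of the leaves below some node.
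Let $F_v$ be the set of the leaves below a node $v$.
Let $\lambda_v$ be the coefficient of $F_v$, which is $0$ if $F_v\notin\mathcal{C}$; the coefficients of repeated members are added.
The tree has fewer than $2n$ nodes.

\subsection{Rounding the probabilities and the costs}
Let $\gamma=\varepsilon/(8n)$.
If $\pi_i<1$, let $a_i$ be the largest integer with $1-\pi_i\leq(1+\gamma)^{-a_i}$.
Then $a_i=O(\gamma^{-1}\log\frac{1}{1-\pi_i})$, which is polynomial in the input length.
If $\pi_i=1$, let $a_i=\infty$.
We replace each $1-\pi_i$ by $(1+\gamma)^{-a_i}$, reading this as $0$ when $a_i=\infty$.
This multiplies the objective value of every set by a factor between $1$ and $(1+\gamma)^n\leq e^{\varepsilon/8}$.

The modified objective is a sum of one term per node.
The term of $v$ is
\begin{equation*}
\lambda_v\big(\omega(c)+\beta(1+\gamma)^{-a}\big),
\qquad\text{where } c=|S\cap F_v| \text{ and } a=\sum_{i\in S\cap F_v}a_i,
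\end{equation*}
plus $f_i$ if $v$ is a leaf $i\in S$.
The pair $(c,a)$ has polynomially many possible values, and each term is a rational number of polynomial length.

Let $V^*$ be the optimum of the modified objective.
By trying polynomially many powers of two, we may assume that we know a number $V>0$ such that $V^*\leq V\leq 2V^*$; if $V^*=0$, any $V>0$ will do.
Round every term up to a multiple of $\tau=\varepsilon V/(16n)$.
If $V^*>0$, this adds at most $2n\tau\leq\varepsilon V^*/4$ to the value of any set.
If $V^*=0$, the sets of value $0$ are the same before and after the rounding.
In both cases the rounded optimum is at most $2V$.

\subsection{Filling the table}
For each node $v$, each pair $(c,a)$ and each integer $z$ with $0\leq z\leq 2V/\tau$, we store a set $A\subseteq F_v$ of the smallest size $b(A)$ among those satisfying \\
$\bullet$ $|A|=c$ and $\sum_{i\in A}a_i=a$, \\
$\bullet$ the rounded terms of the nodes in the subtree of $v$ add up to $z\tau$. \\
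The entry is left empty if there is no such set.
At a leaf there are only two sets to consider.
At an internal node $v$, we try every pair of entries of its two children, add their triples, and add to $z$ the rounded term of $v$ in units of $\tau$.
That term depends only on the resulting pair $(c,a)$.
So replacing the part of a solution below a child by the stored set with the same triple changes no triple at an ancestor, and does not increase the total size.
This proves that the recursion is correct.

At the root, we take an entry with the smallest $z$ among those with $c\leq k$ and size at most $L$.
Among the sets obtained for the different guesses of $V$, we return the best one under the original objective.
It is feasible, and its value is at most $(1+\varepsilon/4)e^{\varepsilon/8}\leq 1+\varepsilon$ times the optimum.
All the tables have polynomial size, so the running time is polynomial.

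\end{document}
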